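\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\eps}{\varepsilon}

\title{Intertwining, cracks and homophonic drums for the Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two drums are homophonic if they have the same eigenvalues and their normalized eigenfunctions take the same values at a distinguished point. In 1994, Buser, Conway, Doyle and Semmler found a non-congruent planar pair for the Dirichlet condition and left open whether one exists for the Neumann condition. We show that it does. We construct two non-congruent bounded planar domains whose Neumann semigroups are intertwined by a mass preserving unitary operator that fixes the values of functions along an interior segment. The same operator intertwines the semigroups obtained by placing a Robin-type interaction or a Dirichlet condition on this segment. These domains have infinitely many cracks. We also give two explicit examples with finitely many faces: planar Lipschitz polygons that are homophonic at a corner and, in every dimension $d\geq 3$, boxes with three perforated partitions that are homophonic on an interior piece of a hyperplane.
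\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} asked in 1966 whether the eigenvalues of the Laplacian determine a planar domain. Gordon, Webb and Wolpert \cite{GWW} proved that they do not, building on the method of Sunada \cite{Sunada} and on its formulation by B\'erard \cite{Berard} as an explicit intertwining operator. The eigenvalues, however, are only part of what a listener perceives. When a drum is struck at a point $x$, the mode $\varphi_j$ is excited with an amplitude proportional to $\varphi_j(x)$, and these amplitudes could still tell two isospectral drums apart.

Buser, Conway, Doyle and Semmler \cite{BCDS} therefore called two domains \emph{homophonic} if each has a distinguished point at which corresponding normalized eigenfunctions take equal values. They exhibited such a pair for the Dirichlet condition. Their argument does not carry over to a free boundary, and they wrote at the end of their Section 2 that ``we do not know of any pair of non-congruent Neumann homophonic domains''. The subject has recently been revived by Wyman and Xi \cite{WX}, who asked whether the amplitudes locate a point inside one known domain. Dixon et al.\ \cite{Dixon} found two indistinguishable points in a Dirichlet triangle, and Fan, Kong and Xi \cite{FKX} characterized such pairs of points by an orthogonal operator commuting with the Laplacian. Those results compare two points of a single domain. To our knowledge, the question of \cite{BCDS} has remained open.

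In this paper, we answer it. We look for a unitary operator $U$ such that
\begin{equation}\label{eq:int}
P^{2}_tU=UP^{1}_t,\qquad t\geq0,
\end{equation}
where $P^1$ and $P^2$ are the Neumann semigroups of the two domains, and such that $U$ preserves values at the distinguished point. We take both domains symmetric about a line, with the same upper half, and we put the point on this line. The operator $U$ is then the identity on even functions, while odd functions vanish at the point. What remains is to intertwine the semigroups of the upper half killed on two different subsets of the line.

In the plane, we achieve this by cutting thin resonators into the common upper half. Each of them contributes a low eigenvalue to only one of the two killed problems, and we use them to match the two spectra exactly. The use of small appendages to create Neumann spectrum is due to Hempel, Seco and Simon \cite{HSS}. The use of transversality to turn approximate prescriptions of eigenvalues into exact ones goes back to Colin de Verdi\`ere \cite{CdV}. Spectral limits of thin channels are classical, see \cite{Jimbo,Arrieta}, and we prove the versions that we need. Our explicit examples rest instead on the Dirichlet--Neumann exchange of Levitin, Parnovski and Polterovich \cite{LPP}, see also \cite{BPB}, combined with a symmetry of order three or four of the building block.

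After fixing notation, we state the main theorem and its corollaries in Section 2 and prove them in Section 3. Section 4 contains the explicit examples.

\subsection{Preliminaries}\label{sec:prelim}
All functions are real-valued, and a domain is a connected open set. The Neumann Laplacian of a bounded domain $\Omega$ is the self-adjoint operator associated with the form
\[\E(u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad u,v\in\Hone(\Omega).\]
We write $\E(u)=\E(u,u)$, and $(\cdot,\cdot)$ for the inner product of $\Ltwo$. The restriction of $\E$ to a closed subspace of $\Hone(\Omega)$ has min-max values $\lambda_1\leq\lambda_2\leq\cdots$. The spectrum of the associated operator is discrete if and only if they tend to infinity, and they are then its eigenvalues.

\begin{definition}
Two domains $\Omega_1,\Omega_2$ with discrete Neumann spectra are \emph{Neumann homophonic} on a set $S\subseteq\overline\Omega_1\cap\overline\Omega_2$ if they have orthonormal bases $(\varphi^1_j)$ and $(\varphi^2_j)$ of Neumann eigenfunctions such that, for each $j$, the functions $\varphi^1_j$ and $\varphi^2_j$ have the same eigenvalue, are continuous at the points of $S$, and coincide on $S$.
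\end{definition}

A unitary operator that maps $\Hone(\Omega_1)$ onto $\Hone(\Omega_2)$ and preserves $\E$ satisfies \eqref{eq:int}. It thus carries an orthonormal eigenbasis to an orthonormal eigenbasis.

Next, suppose that $\Omega=H\cup H^*\cup\Sigma$, where $H$ lies on one side of a hyperplane, $H^*$ is its mirror image, and $\Sigma$ is a relatively open subset of the hyperplane. Then $\Hone(\Omega)$ is the sum of its even and odd parts, which are orthogonal both in $\Ltwo$ and for $\E$. The map $u\mapsto\sqrt2\,u|_H$ identifies them with
\begin{equation}\label{eq:split}
\Hone(H)\quad\text{and}\quad\{u\in\Hone(H);\ u=0\text{ on }\Sigma\},
\end{equation}
respectively, where boundary values are understood as traces. The even part does not depend on $\Sigma$.

\section{Statements of main results}

\subsection{Homophony along a segment}
Let $S_0=(-1,1)^2$ and $I=(-\frac12,\frac14)\times\{0\}$.

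\begin{theorem}\label{thm}
There exist two non-congruent domains $\Omega_1,\Omega_2\subset S_0$, each containing $I$ and each obtained by removing countably many segments from $S_0$, for which the following statements hold.
\begin{enumerate}
\item\label{it:disc} The Neumann Laplacians of $\Omega_1$ and $\Omega_2$ have discrete spectra.
\item\label{it:U} There is a unitary operator $U$ on $\Ltwo(S_0)$, with $U\mathbf 1=\mathbf 1$, which maps $\Hone(\Omega_1)$ onto $\Hone(\Omega_2)$, preserves $\E$, and satisfies $Uu=u$ on $I$ for all $u\in\Hone(\Omega_1)$.
\item\label{it:hom} $\Omega_1$ and $\Omega_2$ are Neumann homophonic on $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The two domains differ only in one horizontal crack. The other cracks are common to both and accumulate at two points of $\partial S_0$.
\item Homophony is required to include isospectrality, as in \cite{BCDS}. The weaker requirement used in \cite{WX}, that the pointwise counting functions agree, follows from \eqref{eq:split} alone.
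\item Theorem \ref{thm:explicit} gives examples with finitely many faces. In the plane, their distinguished point lies on the boundary. We have not found planar polygons that are Neumann homophonic at an interior point.
\end{enumerate}
\end{remark}

\subsection{Heat flow and interactions on the segment}
The first corollary says that the temperature on $I$ does not reveal which of the two insulated domains is being heated.

\begin{corollary}\label{cor:heat}
For all $f\in\Ltwo(S_0)$, $t>0$ and $x\in I$, we have $P^1_tf(x)=P^2_tf(x)$.
\end{corollary}

The second says that the intertwining survives a change of the condition imposed on $I$.

\begin{corollary}\label{cor:robin}
Let $J\subset I$ be a compact segment and let $\gamma\in\mathrm L^\infty(J)$. The operator $U$ intertwines the semigroups of the forms $\E(u)+\int_J\gamma u^2$ on $\Hone(\Omega_1)$ and $\Hone(\Omega_2)$. It also intertwines the semigroups obtained by adding a Dirichlet condition on $J$.
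\end{corollary}

\section{Proof of Theorem \ref{thm} and its corollaries}

\subsection{Proof of Theorem \ref{thm}}
Let $R=(-1,1)\times(0,1)$, and consider the following subsets of its bottom side:
\[\Sigma_0=\emptyset,\qquad\Sigma_1=(-\tfrac12,1)\times\{0\},\qquad\Sigma_2=(-1,\tfrac14)\times\{0\}.\]
A \emph{left crack} with height $\ell\in(0,\frac18)$ and parameters $\kappa,\eps>0$ is the segment
\[K_\eps=\{(-1+\eps w(y),y);\ 0\leq y\leq\ell\},\qquad w(y)=1+\kappa(1-y/\ell).\]
It separates from the left wall the thin \emph{pipe}
\[T_\eps=\{(-1+\eps w(y)\xi,y);\ 0<\xi<1,\ 0<y<\ell\},\]
which is open at the top. A \emph{right crack} is the mirror image of a left crack in the line $x=0$.

A \emph{configuration} is a domain $H$ obtained by removing from $R$ finitely many cracks that lie in $\{|x|>\frac78\}$ and have pairwise disjoint projections on the $x$-axis. For $k=0,1,2$, let
\[\D_k(H)=\{u\in\Hone(H);\ u=0\text{ on }\Sigma_k\},\]
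and let $\lambda^k_j(H)$, $j\geq1$, be the corresponding min-max values. We call this \emph{problem $k$}. Its spectrum is discrete, since $H$ can be cut into finitely many Lipschitz domains, and it is positive when $k\neq0$. The floor of a left pipe carries the Dirichlet condition only in problem 2, and that of a right pipe only in problem 1. We treat left cracks below. For right cracks, the roles of problems 1 and 2 are exchanged.

We shall vary the heights of the cracks. Fix a smooth function $\eta$ on $[0,1]$ that equals $y$ on $[0,\frac14]$ and vanishes near $1$. To the $i$-th crack we attach a vector field $V_i=(0,\chi_i(x)\eta(y))$, where $\chi_i\in \mathrm C_c^\infty(-1,1)$ equals $1$ near the projection of this crack, and the $\chi_i$ have disjoint supports. The flow of $V_i$ at time $t_i$ multiplies the height of the $i$-th crack by $e^{t_i}$. It preserves $R$ and fixes the bottom side and the other cracks. A new crack is always placed closer to the wall than the supports of all earlier fields.

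Pulling back by the flow of a field $V$ of this form gives a smooth family of forms on a fixed space. Hence the eigenvalues change by factors $1+O(|t|)$, with a constant depending only on $V$. Moreover, a simple eigenvalue $\lambda$ is a $\mathrm C^1$ function of the heights, see \cite[Chapter VII]{Kato}. If $u$ is its normalized eigenfunction, its derivative along the flow is
\begin{equation}\label{eq:had}
\int\left[(|\nabla u|^2-\lambda u^2)\operatorname{div}V-2\,\nabla u\cdot DV\,\nabla u\right].
\end{equation}

\subsubsection{Adding one crack}
The \emph{pipe problem} is given by the form $\int_0^\ell wv'^2$ in $\Ltwo((0,\ell),w\,dy)$. We always impose $v(\ell)=0$. We impose $v(0)=0$ for $k=2$, and no condition at $0$ for $k=0,1$. Let $\mu$ be the lowest eigenvalue for $k=0,1$.

\begin{lemma}\label{lem:pipe}
Apart from $\mu$, all pipe eigenvalues are at least $2/\ell^2$. If $0<\lambda<2/\ell^2$, there is $\kappa>0$ for which $\mu=\lambda$.
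\end{lemma}

\begin{proof}
If $v(0)=0$, then, as $w$ decreases, $w(y)v(y)^2\leq y\int_0^ywv'^2$. Thus $\int wv^2\leq\frac{\ell^2}{2}\int wv'^2$. Since $v(0)=0$ is a single linear condition, the first claim follows.

Next, $\mu=\nu(\kappa)/\ell^2$, where $\nu$ is continuous and $\nu(0)=\pi^2/4>2$. The test function $\log w$ gives
\[\nu(\kappa)\leq\frac{2\kappa\log(1+\kappa)}{(1+\kappa/2)\log^2(1+\kappa/2)},\]
which tends to $0$ as $\kappa\to\infty$. The intermediate value theorem completes the proof.
\end{proof}

Now fix a configuration $H$, fix $\ell$ and $\kappa$, and put $H^\eps=H\setminus K_\eps$. Let $t$ denote the vector of logarithmic changes of the heights of the old cracks, and $s$ that of the new one.

\begin{lemma}\label{lem:limit}
As $\eps\to0$, $\lambda^k_j(H^\eps)$ converges, locally uniformly in $(t,s)$, to the $j$-th eigenvalue of the direct sum of problem $k$ on $H$ and the pipe problem. If this eigenvalue is simple at $(0,0)$, the convergence holds in $\mathrm C^1$ near $(0,0)$.
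\end{lemma}

\begin{proof}
For $h=(\varphi,v)$ in the form domain of the direct sum, set
\[J_\eps h=\varphi+\eps^{-1/2}v(y)\mathbf 1_{T_\eps}.\]
This function belongs to $\D_k(H^\eps)$ because $v(\ell)=0$. Since $\|\varphi\|_{\Hone(T_\eps)}\to0$, the map $J_\eps$ preserves inner products and energies in the limit. The min-max principle gives the upper bound on $\limsup\lambda_j^k(H^\eps)$.

Conversely, let $u_\eps$ be bounded in $\D_k(H^\eps)$. On horizontal segments, the one-dimensional Sobolev inequality shows that the integral of $u_\eps^2$ over $\{x<-1+\delta\}\setminus T_\eps$ is $O(\delta)$. By Rellich's theorem, along a subsequence, $u_\eps\mathbf 1_{H\setminus T_\eps}$ converges in $\Ltwo$ to some $\varphi\in\D_k(H)$, and $\nabla u_\eps\mathbf 1_{H\setminus T_\eps}$ converges weakly to $\nabla\varphi$.

In the pipe, put $U_\eps(\xi,y)=\sqrt\eps\,u_\eps(-1+\eps w(y)\xi,y)$. These functions are bounded in $\Hone((0,1)\times(0,\ell))$, and $\|\partial_\xi U_\eps\|_{\Ltwo}=O(\eps)$. Along a further subsequence they converge, weakly in $\Hone$ and strongly in $\Ltwo$, to a function $v(y)$. The trace theorem, applied in a fixed square above the mouth of the pipe, gives
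\begin{equation}\label{eq:mouth}
\|g(\cdot,\ell)\|_{\mathrm L^6(-1,-1+\eps)}\leq C\|g\|_{\Hone(H^\eps)},\qquad g\in\Hone(H^\eps).
\end{equation}
Therefore $\int_0^1U_\eps(\xi,\ell)^2d\xi=\int_{-1}^{-1+\eps}u_\eps(x,\ell)^2dx\to0$, and $v(\ell)=0$. For $k=2$ we also have $v(0)=0$.

With $h=(\varphi,v)$, we have obtained $\|u_\eps-J_\eps h\|_{\Ltwo}\to0$. Moreover, $\E(u_\eps,J_\eps h')$ converges to the energy pairing of $h$ and $h'$, for every $h'$. In particular the energy is lower semicontinuous. Applying this to the first $j$ eigenfunctions gives the lower bound on $\liminf\lambda_j^k(H^\eps)$. If the limit eigenvalue is simple, with normalized eigenfunction $h$, then expanding $\E(u_\eps-J_\eps h)$ shows that the normalized eigenfunctions satisfy, up to sign,
\begin{equation}\label{eq:strong}
\|u_\eps-J_\eps h\|_{\Hone(H^\eps)}\to0.
\end{equation}

The height of the new crack can be varied by the field $W=(0,\chi(x)\eta(y))$, where $\chi=1$ near $-1$ and the support of $\chi$ avoids those of the old fields. Neither $W$ nor the $V_i$ depend on $\eps$. Their flows show that everything above remains true when $(t,s)$ depends on $\eps$ and converges. This yields local uniformity.

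Finally, by \eqref{eq:strong} we may pass to the limit in \eqref{eq:had}. If $h=(\varphi,0)$, we get the derivatives of the eigenvalue of $H$. The one along $W$ is zero, since this flow preserves $H$. If $h=(0,v)$, with eigenvalue $\lambda$, the limit is $0$ for each $V_i$. For $W$, which equals $(0,y)$ in the pipe, it is $\int w(v'^2-\lambda v^2-2v'^2)=-2\lambda$. These are the derivatives of the pipe eigenvalue, which is proportional to $e^{-2s}$.
\end{proof}

The next lemma shows that a resonant pipe splits an eigenvalue by much more than it moves the others.

\begin{lemma}\label{lem:rates}
Let $\lambda$ be an eigenvalue of problem $k$ on $H$, of multiplicity $m$.
\begin{enumerate}[(a)]
\item If $\lambda$ is not a pipe eigenvalue, the $m$ eigenvalues on $H^\eps$ that tend to $\lambda$ are $\lambda+O(\eps)$. If $m=1$, this estimate is uniform for $t$ near $0$.
\item Suppose that $k=1$, that $\lambda=\mu$, and that some eigenfunction for $\lambda$ does not vanish at $(-1,\ell)$. Then, for some $c>0$, two of the $m+1$ eigenvalues that tend to $\lambda$ are $\lambda\pm c\sqrt\eps+o(\sqrt\eps)$, and the others are $\lambda+o(\sqrt\eps)$.
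\end{enumerate}
\end{lemma}

\begin{proof}
Write $B(f,g)=\E(f,g)-\lambda(f,g)$ on $\D_k(H^\eps)$, and let $\Pi$ be the spectral projection for the eigenvalues that tend to $\lambda$. By Lemma \ref{lem:limit}, the rest of the spectrum stays away from $\lambda$. Hence, if $|B(f,g)|\leq\delta\|g\|_{\Hone}$ for all $g$, an eigenfunction expansion gives $\|f-\Pi f\|_{\Hone}\leq C\delta$.

Suppose that we have $\operatorname{rank}\Pi$ such functions $f_i$, whose Gram matrix tends to the identity, and that $\delta\to0$. Then the $\Pi f_i$ form a basis of the range of $\Pi$, their Gram matrix $G$ tends to the identity, and $B(\Pi f_i,\Pi f_j)=B(f_i,f_j)+O(\delta^2)$. The differences between the eigenvalues in question and $\lambda$ are therefore the eigenvalues of
\begin{equation}\label{eq:ritz}
G^{-1/2}\left(\big(B(f_i,f_j)\big)_{i,j}+O(\delta^2)\right)G^{-1/2}.
\end{equation}

Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of the eigenspace on $H$, so that $B(\varphi_i,\varphi_j)=0$. By reflection, these functions are smooth up to the left wall, corners included, and $\partial_x\varphi_i=0$ on it. The normal to $K_\eps$ makes an angle $O(\eps)$ with the $x$-axis, so $\partial_n\varphi_i=O(\eps)$ on $K_\eps$. Green's formula gives
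\[B(\varphi_i,g)=\int_{K_\eps}\partial_n\varphi_i\,[g],\]
where $[g]$ is the jump of $g$ across the crack. The one-dimensional trace inequality on horizontal segments gives $\|[g]\|_{\Ltwo(K_\eps)}\leq C\eps^{-1/2}\|g\|_{\Hone}$. Thus we may take $\delta=C\sqrt\eps$, and (a) follows from \eqref{eq:ritz}. For a simple eigenvalue, the spectral gap and the $\mathrm C^2$ norm of the eigenfunction near the wall are controlled uniformly for small $t$, and hence so is the estimate.

For (b), add the function $f_0=\eps^{-1/2}v(y)\mathbf 1_{T_\eps}$, where $v$ is the normalized pipe eigenfunction for $\mu$. Then $(f_0,f_0)=1$, $B(f_0,f_0)=0$ and $(f_0,\varphi_i)\to0$. Let $\bar g(y)$ be the mean of $g$ over the cross-section of the pipe at height $y$. The mean of $\partial_yg$ over this cross-section differs from $\bar g'(y)$ by $\eps w'$ times the mean of $\xi\,\partial_xg$. Consequently,
\begin{align*}
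B(f_0,g)&=\sqrt\eps\int_0^\ell w\,(v'\bar g'-\lambda v\bar g)\,dy+O(\eps)\|g\|_{\Hone}\\
&=\sqrt\eps\,v'(\ell)\,\bar g(\ell)+O(\eps)\|g\|_{\Hone},
\end{align*}
where we used $v'(0)=0$ and $w(\ell)=1$. By \eqref{eq:mouth}, $|\bar g(\ell)|\leq C\eps^{-1/6}\|g\|_{\Hone}$. We may therefore take $\delta=C\eps^{1/3}$, so that $\delta^2=o(\sqrt\eps)$. Furthermore,
\[B(f_0,\varphi_i)=\sqrt\eps\,v'(\ell)\varphi_i(-1,\ell)+O(\eps).\]
After division by $\sqrt\eps$, the matrix \eqref{eq:ritz} converges to a symmetric matrix with eigenvalues $\pm c$ and $0$, the last with multiplicity $m-1$, where $c^2=v'(\ell)^2\sum_i\varphi_i(-1,\ell)^2$. Since $v(\ell)=0$ and $v\neq0$, we have $v'(\ell)\neq0$, and so $c>0$.
\end{proof}

\subsubsection{Matching the two spectra}
We say that a configuration is \emph{$n$-tuned} if the following conditions hold.
\begin{enumerate}[(i)]
\item $\lambda^1_j=\lambda^2_j$ for $j\leq n$, and $\lambda^1_1<\dots<\lambda^1_n<\min(\lambda^1_{n+1},\lambda^2_{n+1})$.
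\item There are $n$ cracks such that the Jacobian of $F=(\lambda^1_j-\lambda^2_j)_{j\leq n}$ with respect to their logarithmic heights is invertible.
\end{enumerate}
In particular, $R$ is $0$-tuned. The \emph{free values} of an $n$-tuned configuration are the elements of the multiset $\{\lambda^k_j;\ j>n,\ k=1,2\}$. For a number $M$ that is not a free value, define
\[\Psi_M=\sum(3m-2),\]
where the sum runs over the distinct free values below $M$, and $m$ denotes the multiplicity. Splitting a multiple free value can only decrease this sum.

\begin{lemma}\label{lem:step}
Let $H$ be $n$-tuned, let $\lambda$ be its smallest free value, and let $M>\lambda$ not be a free value. For any $\delta>0$, we can add one crack within distance $\delta$ of a bottom corner of $R$, and change the logarithmic heights of the old cracks by at most $\delta$, so that the new configuration $H'$ has the following properties.
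\begin{enumerate}[(a)]
\item $H'$ is $n$-tuned or $(n+1)$-tuned, $M$ is not one of its free values, and $\Psi_M(H')<\Psi_M(H)$.
\item The smallest free value of $H'$ is at least $\lambda-\delta$.
\item For all $j\geq1$ and $k=0,1,2$, we have $|\min(\lambda^k_j(H'),\lambda)-\min(\lambda^k_j(H),\lambda)|\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of $\lambda$ among the free values. We take $\ell$ so small that $\ell<\delta/2$ and $2/\ell^2>M$. We then choose $\kappa$ such that $\mu=\lambda$, by Lemma \ref{lem:pipe}, and finally we take $\eps$ small. In what follows, $t\in\R^n$ refers to the cracks in (ii).

\textbf{Case 1. $m=1$.} We may assume that $\lambda$ belongs to problem 2, and we add a left crack. Otherwise we use a right crack. In the limit $\eps\to0$, the only new eigenvalue below $M$ in problems 1 and 2 is $\lambda$, and it appears in problem 1. By Lemma \ref{lem:limit}, the map
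\[(t,s)\mapsto\big(\lambda^1_j(H^\eps)-\lambda^2_j(H^\eps)\big)_{j\leq n+1}\]
converges in $\mathrm C^1$, near the origin, to
\[(t,s)\mapsto\big(F(t),\ \lambda e^{-2s}-\lambda^2_{n+1}(t)\big).\]
The limit vanishes at the origin, where its Jacobian is block triangular and invertible. By the inverse function theorem, for small $\eps$ the first map has a zero with invertible Jacobian, and this zero tends to the origin. The corresponding configuration is $(n+1)$-tuned. Its free values below $M$ are small perturbations of the old ones other than $\lambda$. Hence $\Psi_M$ decreases.

\textbf{Case 2. $m\geq2$.} We may assume that $\lambda$ is an eigenvalue of problem 1, and we again add a left crack. Let $\varphi$ be a corresponding eigenfunction. It cannot vanish on a segment of the left wall. Indeed, its even extension would then be an analytic solution of $\Delta\varphi+\lambda\varphi=0$ with zero Cauchy data, and $H$ is connected. We may thus choose $\ell$ such that $\varphi(-1,\ell)\neq0$.

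Keep $s=0$, and put $F_\eps(t)=(\lambda^1_j(H^\eps)-\lambda^2_j(H^\eps))_{j\leq n}$. By Lemma \ref{lem:limit}, $F_\eps\to F$ in $\mathrm C^1$, so $F_\eps$ has a zero $t_\eps\to0$ with invertible Jacobian. By Lemma \ref{lem:rates}(a), $F(t_\eps)=O(\eps)$, and hence $t_\eps=O(\eps)$. The configuration at $t_\eps$ is $n$-tuned, and its eigenvalues below $M$ differ from those at $t=0$ by $O(\eps)$.

We apply Lemma \ref{lem:rates}(b) to problem 1 and, if $\lambda$ is also an eigenvalue of problem 2, Lemma \ref{lem:rates}(a) to that problem. Of the $m+1$ free values near $\lambda$, two are $\lambda\pm c\sqrt\eps+o(\sqrt\eps)$, and the remaining $m-1$ are $\lambda+o(\sqrt\eps)$. Their contribution to $\Psi_M$ is at most
\[1+1+3(m-1)-2=3m-3.\]
The contributions of the other free values do not increase. Hence $\Psi_M$ decreases.

In both cases, all pipe eigenvalues in the three problems are at least $\lambda$, up to an error that vanishes with $\eps$. Lemma \ref{lem:limit} therefore gives (b) and (c) for small $\eps$. The estimate (c) is uniform in $j$ because the eigenvalues are ordered.
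\end{proof}

\subsubsection{Passage to the limit}
Start from $H_0=R$. Choose $M$ above the smallest free value and not itself a free value, and apply Lemma \ref{lem:step} until $\Psi_M=0$. This takes finitely many steps. Then choose a new such $M$, larger by at least $1$, and continue. We obtain configurations $H_i$ with $i$ cracks. In passing from $H_i$ to $H_{i+1}$, we take
\[\delta=\frac{2^{-i}}{100\,(1+\max_{r\leq i}\|V_r\|_{\mathrm C^1})},\]
where an empty maximum is $0$. By Lemma \ref{lem:step}(b), the smallest free value of $H_i$ tends to infinity.

Fix $\Lambda>0$. By Lemma \ref{lem:step}(c), for all large $i$,
\[\sup_{j,k}\big|\min(\lambda^k_j(H_{i+1}),\Lambda)-\min(\lambda^k_j(H_i),\Lambda)\big|\leq2^{-i}.\]
Moreover $\lambda^k_j(H_i)\leq\lambda^k_j(R)$, because cracks enlarge the form domain. Hence the limits $L^k_j=\lim_i\lambda^k_j(H_i)$ exist. For each $\Lambda$, all but finitely many of them are at least $\Lambda-1$, so $L^k_j\to\infty$ as $j\to\infty$. For fixed $j$ and large $i$, the bounded numbers $\lambda^1_j(H_i)$ and $\lambda^2_j(H_i)$ cannot be free values, so they are equal. Thus $L^1_j=L^2_j$.

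The height of each crack converges. Let $H$ be $R$ with all the limiting cracks removed, and let $\widetilde H_i$ be $R$ with only the first $i$ of them removed. The cracks accumulate only at the two bottom corners, so $H$ is open. It is also connected. Indeed, any point can be moved horizontally until it is not above or below a crack, and then vertically into $\{y>\frac18\}$.

The fields $V_r$ have disjoint supports. By our choice of $\delta$, their flows map $H_i$ onto $\widetilde H_i$ by a diffeomorphism whose differential differs from the identity by $O(2^{-i})$. Therefore $\lambda^k_j(\widetilde H_i)\to L^k_j$.

The spaces $\D_k(\widetilde H_i)$ increase with $i$, and we claim that their union is dense in $\D_k(H)$. Given $u\in\D_k(H)$, we first truncate it, so we may assume that it is bounded. We then multiply it by logarithmic cut-off functions that vanish near the two corners, tend boundedly to $1$, and have gradients tending to $0$ in $\Ltwo$. The products converge to $u$ in $\Hone(H)$. Each of them vanishes near all but finitely many cracks, and so belongs to some $\D_k(\widetilde H_i)$. This proves the claim.

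The min-max principle now gives $\lambda^k_j(H)=L^k_j$. We conclude that all three problems on $H$ have discrete spectra, and that
\begin{equation}\label{eq:iso}
\lambda^1_j(H)=\lambda^2_j(H)\quad\text{for all }j\geq1.
\end{equation}

\subsubsection{The two domains}
For $k=1,2$, let $\Omega_k$ be the union of $H$, its mirror image in the $x$-axis, and the points of $\Sigma_k$ that are not on a crack. This is a domain containing $I$. By \eqref{eq:split}, its even part is problem 0 on $H$ and its odd part is problem $k$. This proves \eqref{it:disc}.

Define $U$ to be the identity on even functions. On odd functions, let it send an orthonormal eigenbasis of problem 1 to one of problem 2, in increasing order of the eigenvalues. By \eqref{eq:iso}, $U$ maps $\Hone(\Omega_1)$ onto $\Hone(\Omega_2)$ and preserves $\E$. It fixes $\mathbf 1$, which is even. It preserves traces on $I$, because odd functions in either space vanish there. This proves \eqref{it:U}. Since eigenfunctions are continuous at interior points, \eqref{it:hom} follows.

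Finally, both domains have closure $\overline S_0$, so a congruence between them would map $S_0\setminus\Omega_1$ onto $S_0\setminus\Omega_2$. The slanted cracks have length less than $\frac14$, and no two of them, or of their mirror images, combine into a longer segment. The longest segment in $S_0\setminus\Omega_k$ is therefore the horizontal one. It has length $\frac12$ for $k=1$ and $\frac34$ for $k=2$. Hence the domains are not congruent. \qed

\subsection{Proof of corollaries}
\begin{proof}[Proof of Corollary \ref{cor:heat}]
Both semigroups preserve parity, and they coincide on even functions by \eqref{eq:split}. For $t>0$, the image of the odd part of $f$ is odd and continuous near $I$, so it vanishes on $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robin}]
The trace inequality near $J$ shows that the forms in question are closed and bounded below. Since $U$ preserves both $\E$ and traces on $J$, it identifies the corresponding forms and their domains. It therefore intertwines their semigroups.
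\end{proof}

\section{Polygons and partitioned boxes}
In this section we give two examples in which the intertwining operator is explicit.

For the first, take an equilateral triangle and remove three small disjoint closed triangles from its interior. We require that they be permuted by the rotation $g$ of order three about the center, and that none of them meet a median. Call the resulting domain $Y$. Let $a$ be a side of the large triangle, let $b=ga$, and let $O$ be their common vertex. Place four copies $Y_1,\dots,Y_4$ of $Y$ around $O$, each being the mirror image of the previous one. We obtain $F(a,b)$ by gluing them successively along the sides $a,b,a$, and $F(b,a)$ by gluing them along $b,a,b$. Both are Lipschitz polygons with twelve holes. We position them so that they have the same outer boundary, which encloses two thirds of a regular hexagon centered at $O$.

For the second, let $d\geq3$ and $Q=(-1,1)^{d-1}$, and let $\rho$ be the rotation by a right angle in the first two coordinates. Let $A\subset Q$ be an open polytope that contains the origin and is preserved by no nontrivial symmetry of $Q$. Define $B_\pm$ by removing from the box $Q\times(0,4)$ the three partitions
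\[(Q\setminus A)\times\{1\},\qquad(Q\setminus\rho^{\pm1}A)\times\{2\},\qquad(Q\setminus A)\times\{3\}.\]
The two boxes differ only in the direction in which the middle aperture has been turned.

\begin{theorem}\label{thm:explicit}
The following statements hold.
\begin{enumerate}
\item\label{it:poly} $F(a,b)$ and $F(b,a)$ are not congruent, and they are Neumann homophonic at $O$.
\item\label{it:box} $B_+$ and $B_-$ are not congruent, and they are Neumann homophonic on $(\rho A\cap\rho^{-1}A)\times\{2\}$, a non-empty set of interior points.
\end{enumerate}
\end{theorem}

Both proofs use the following form of the exchange in \cite{LPP}. For a Lipschitz domain $Z$ and relatively open sets $\alpha,\beta\subset\partial Z$, let
\[\M(\alpha,\beta)=\{(r,s)\in\Hone(Z)^2;\ r=s\text{ on }\alpha,\ s=0\text{ on }\beta\}.\]
The orthogonal involution
\begin{equation}\label{eq:swap}
(r,s)\mapsto\Big(\frac{r+s}{\sqrt2},\frac{r-s}{\sqrt2}\Big)
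\end{equation}
preserves the energy and maps $\M(\alpha,\beta)$ onto $\M(\beta,\alpha)$. Indeed, the second new component vanishes where $r=s$, and the two new components agree where $s=0$.

\subsection{Proof of Theorem \ref{thm:explicit}\eqref{it:poly}}
An element of $\Hone(F(a,b))$ is a quadruple $(f_1,\dots,f_4)\in\Hone(Y)^4$ such that $f_1=f_2$ and $f_3=f_4$ on $a$, and $f_2=f_3$ on $b$. Make the orthogonal change of variables
\[p=\frac{f_1+f_2+f_3+f_4}{2},\quad q=\frac{f_1-f_2-f_3+f_4}{2},\quad r=\frac{f_1-f_4}{\sqrt2},\quad s=\frac{f_2-f_3}{\sqrt2}.\]
The gluing conditions become $q=0$ on $a$ and $(r,s)\in\M(a,b)$, with no condition on $p$. The same description holds for $F(b,a)$, with $a$ and $b$ exchanged.

Let $U$ fix $p$, send $q$ to $q\circ g^{-1}$, and act on $(r,s)$ by \eqref{eq:swap}. It is unitary, identifies the two form domains, and preserves $\E$. Neumann eigenfunctions of a Lipschitz polygon are continuous up to the boundary, see \cite{Grisvard}. In either domain, the four components of an eigenfunction thus agree at $O$, where their common value is $p(O)/2$. As $U$ fixes $p$, the domains are homophonic at $O$.

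A congruence between them must preserve their common outer boundary. The only nontrivial symmetry of this boundary is the reflection exchanging $Y_2$ and $Y_3$, which preserves both domains. Congruence would therefore force $F(a,b)=F(b,a)$. This would make $Y$ symmetric about its median through $O$. One of the three holes would then be mapped to itself, and so would meet that median, contrary to our choice. \qed

\subsection{Proof of Theorem \ref{thm:explicit}\eqref{it:box}}
Both boxes are symmetric about the hyperplane at height $2$, and they have the same lower half. Their spectra are discrete, and by \eqref{eq:split} their even parts coincide.

Put $Z=Q\times(0,1)$, $\alpha=A\times\{0\}$ and $\beta_\pm=\rho^{\pm1}A\times\{1\}$. To a function $u$ on the lower half we associate
\[r(x,z)=u(x,1-z),\qquad s(x,z)=u(x,1+z).\]
This identifies the odd part for $B_\pm$ with $\M(\alpha,\beta_\pm)$. The map \eqref{eq:swap} sends $\M(\alpha,\beta_+)$ onto $\M(\beta_+,\alpha)$. The isometry $\sigma(x,z)=(\rho x,1-z)$ of $Z$ satisfies $\sigma\alpha=\beta_+$ and $\sigma\beta_-=\alpha$. Composition with $\sigma$ thus sends $\M(\beta_+,\alpha)$ onto $\M(\alpha,\beta_-)$.

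Together with the identity on even functions, these maps give a unitary intertwining operator. Odd eigenfunctions vanish on the middle aperture, so the two boxes are homophonic on the intersection of their middle apertures.

Any congruence between $B_+$ and $B_-$ is a symmetry of $Q\times(0,4)$. After composing it, if necessary, with the reflection at height $2$, we may write it as $(x,z)\mapsto(\tau x,z)$, where $\tau$ is a symmetry of $Q$. The first partition gives $\tau A=A$, so $\tau$ is the identity. The second then gives $\rho^2A=A$, which is impossible by the choice of $A$. \qed

\end{document}
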